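# Sharp Adams–Cianchi inequalities for elliptic systems, with and without boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roychowdhury and Spector found the sharp constant in the exponential trace inequality for ∇ᵏu in a critical Lorentz space, for scalar functions vanishing on the boundary. We determine the sharp constant for every homogeneous elliptic system with constant coefficients, measured in any norm. For ℂ-elliptic systems, including ∇ᵏ, we also remove the boundary condition. For ∇ᵏ with k ≥ 2, the resulting constant is strictly smaller than the first-order theory suggests, and we compute it in closed form when n = 2k. Finally, we prove failure at the weak-type endpoint, which answers the open question of Roychowdhury and Spector.

## 1. Introduction

Throughout, $1\le k<n$, $p=n/k$, $1<q\le\infty$ and $0<d\le n$. Primes on exponents denote Hölder conjugates, and $\omega_n$ is the volume of the unit ball. We write
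$$\|f\|_{p,q}=\|\tau^{1/p}f^*(\tau)\|_{L^q(d\tau/\tau)},\qquad [\nu]_d=\sup_{x,r}r^{-d}\nu(B(x,r)),$$
where $f^*$ is the decreasing rearrangement and $\nu$ is a positive Borel measure.

### Previous results

Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $[\nu]_d<\infty$. Define $\ell_n^k$ by $|\nabla^k\log|x||^2=\ell_n^k|x|^{-2k}$. Roychowdhury and Spector [RS, Theorem 1.1] proved that for $q<\infty$,
$$\int_\Omega e^{\beta|u|^{q'}}d\nu\le C,\qquad \beta=d\,n^{q'-1}\Big(\omega_n^{k/n}\sqrt{\ell_n^k}\Big)^{q'},\tag{1.1}$$
whenever $u$ has zero boundary values and $\|\nabla^ku\|_{p,q}\le1$. The constant is sharp if $\nu(B(x_0,r))\ge cr^d$ for some $x_0\in\Omega$ and all small $r$. They also treat Adams' operator $D^k$, which is $(-\Delta)^{k/2}$ or $\nabla(-\Delta)^{(k-1)/2}$ according to parity. This extends [M, A, Al, C2, FM1, SS]. To our knowledge, the state of the art beyond (1.1) is as follows.

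* **No boundary condition.** For $k=1$ the sharp constant is due to Chang–Yang [CY], Cianchi [C1, C2] and Leckband [L]. In higher order, Fontana and Morpurgo [FM2] treat the Laplacian on a ball, for functions orthogonal to all harmonic functions. In [FM3] they list these as the only known cases. No sharp constant was known for $\nabla^k$ with $k\ge2$.
* **Other operators and norms.** With zero boundary values, [FM1] treats scalar elliptic operators and a class of vector-valued ones, which gives the sharp constant for $\nabla^k$ when $p=2$. Anisotropic norms of the gradient of a scalar function are treated in [WX]. The sharp constant was not known for general overdetermined systems or general norms.
* **The endpoint $q=\infty$.** For $\nabla^k$ and $D^k$, [RS] proves the inequality below the critical constant and disproves it above. Failure at the critical constant was known for $k=1$ [C2]. In higher order it is [RS, Open Question 1.7].

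### New results

Let $V,W$ be finite-dimensional Euclidean spaces and let $A=\sum_{|\gamma|=k}A_\gamma\partial^\gamma$, with linear maps $A_\gamma:V\to W$. The operator $A$ is *elliptic* if $\sum A_\gamma\xi^\gamma$ is injective for all real $\xi\ne0$. It is *ℂ-elliptic* if the complexified symbol is injective for all complex $\xi\ne0$. The operator $D^k$ is elliptic, while $\nabla^k$ and the symmetric gradient are ℂ-elliptic. Let $N$ be any norm on $W$, with dual norm $N_*$.

A *profile* is a map
$$U(x)=b\log\frac1{|x|}+\phi(x),$$
where $b=b(U)\in V$ and $\phi\in C^\infty(\mathbb R^n\setminus\{0\};V)$ is homogeneous of degree $0$. For an open convex cone $\Gamma$, put $\Sigma=\Gamma\cap\mathbb S^{n-1}$ and
$$\Lambda(\Gamma)=\inf\Big\{\int_\Sigma N(AU)^p\,d\theta:\ U\text{ a profile},\ |b(U)|=1\Big\}.\tag{1.2}$$
For $\Lambda>0$ put
$$\beta_q(\Lambda)=d\,n^{q'-1}(\Lambda/n)^{q'/p}.$$

Let $W^kL^{p,q}(\Omega)$ consist of the $u\in W^{k,1}(\Omega;V)$ with $|\nabla^ku|\in L^{p,q}(\Omega)$. Let $T_x$ be the open tangent cone of $\Omega$ at $x$, so $T_x=\mathbb R^n$ for $x\in\Omega$. We consider two settings.

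**Dirichlet setting.** $A$ is elliptic and $\Omega$ is any bounded open set. The space $X$ consists of the $u\in W^kL^{p,q}(\Omega)$ whose extension by zero lies in $W^{k,1}(\mathbb R^n)$. We set $\Lambda=\Lambda(\mathbb R^n)$.

**Free setting.** $A$ is ℂ-elliptic, and $\Omega$ is a bounded connected $C^{1,\alpha}$ domain ($0<\alpha\le1$) or a bounded open convex polytope. The space $X$ consists of the $u\in W^kL^{p,q}(\Omega)$ that are $L^2(\Omega)$-orthogonal to the finite-dimensional space $\ker A$. We set $\Lambda=\inf_{x\in\partial\Omega}\Lambda(T_x)$.

In both settings let $X_1=\{u\in X:\|N(Au)\|_{p,q}\le1\}$, the norm being taken over $\Omega$.

**Theorem 1.** *In either setting $\Lambda>0$. Let $\nu$ be a measure on $\overline\Omega$ with $[\nu]_d<\infty$.*

*(i) Suppose $q<\infty$ and $\beta=\beta_q(\Lambda)$, or $q=\infty$ and $0<\beta<\beta_\infty(\Lambda)$. Then*
$$\int_{\overline\Omega}e^{\beta|u|^{q'}}d\nu\le C\big(\nu(\overline\Omega)+[\nu]_d|\Omega|^{d/n}\big)\qquad\text{for all }u\in X_1.\tag{1.3}$$
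*The constant $C$ is independent of $u$ and $\nu$. In the Dirichlet setting it is also independent of $\Omega$.*

*For the remaining parts, let $x_0\in\overline\Omega$, with $x_0\in\Omega$ in the Dirichlet setting, and assume*
$$\int|x-x_0|^{-d}\,d\nu(x)=\infty.\tag{1.4}$$

*(ii) If $q<\infty$ and $\beta>\beta_q(\Lambda(T_{x_0}))$, the integral in (1.3) is unbounded on $X_1$.*

*(iii) If $q=\infty$ and $\beta=\beta_\infty(\Lambda(T_{x_0}))$, the integral is infinite for some $u\in X_1$.*

The nondegeneracy condition of [RS] implies (1.4), because finiteness of that integral forces $r^{-d}\nu(B(x_0,r))\to0$. In the free setting, (1.4) holds at every boundary point for Lebesgue measure ($d=n$) and for surface measure ($d=n-1$). So $\beta_q(\Lambda)$ is sharp for both measures.

**Theorem 2.** *Let $A=\nabla^k$ act on scalar functions, let $N$ be the Euclidean norm, and let $H$ be a half-space.*

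*(a) $\Lambda(\mathbb R^n)=n\omega_n(\ell_n^k)^{p/2}$.*

*(b) $\Lambda(H)=\frac12\Lambda(\mathbb R^n)$ if $k=1$, but $\Lambda(H)<\frac12\Lambda(\mathbb R^n)$ whenever $2\le k<n$.*

*(c) If $n=2k$, then*
$$\Lambda(H)=\frac{(2\pi)^{n-1}}{|\mathbb S^{n-2}|\,c_k},\qquad c_k=2^{1-k}\sum_{m=0}^{k-1}\frac{\binom{k-1}{m}^2}{\binom k0+\binom k1+\dots+\binom km}.$$
*For $k=1,2,3$ this gives $\Lambda(H)=\pi,\ 3\pi^2,\ 112\pi^3/5$.*

By (a), Theorem 1 contains (1.1) and its sharpness. Part (iii), applied to $\nabla^k$ and $D^k$, answers [RS, Open Question 1.7]; see Section 6 for the constant of $D^k$. The simplest new case of the free setting is the following.

**Corollary.** *Let $\Omega\subset\mathbb R^4$ be a bounded connected $C^{1,\alpha}$ domain. The integrals*
$$\int_\Omega e^{12\pi^2u^2}dx\qquad\text{and}\qquad\int_{\partial\Omega}e^{9\pi^2u^2}d\mathcal H^3$$
*are uniformly bounded over all $u\in W^{2,2}(\Omega)$ orthogonal to the affine functions with $\int_\Omega|\nabla^2u|^2\le1$. Both constants are sharp.*

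Halving Adams' constant $32\pi^2$, as in first order, would give the wrong value $16\pi^2$. For $k\ge2$ and $n\ne2k$ we do not have a closed form for $\Lambda(H)$; it is characterized by (1.2).

### Method

We obtain an optimal representation formula on a cone by dualizing (1.2). Shafrir and Spector [SS] derived such a formula on $\mathbb R^n$ from the equation satisfied by $\log|x|$. Le and Wei [LW] recently used a minimization over logarithmic profiles for anisotropic Gagliardo seminorms, with zero boundary values.

Our kernels are not explicit, and we do not know that they are bounded on the sphere. We prove instead that they have higher integrability. This suffices to handle both curved boundaries and singular measures. The final reduction to one dimension follows the scheme of Adams [A] and Fontana–Morpurgo [FM1].

## 2. Preliminaries

Write $\langle g\rangle_{s,D}=(|D|^{-1}\int_D|g|^s)^{1/s}$. Besides the Sobolev–Poincaré inequality and the extension theorem for Lipschitz domains, we use three known results.

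**Traces** [AH, Chapters 5 and 6]. If $1<s<p$ and $v\in W^{k,s}(\mathbb R^n)$, then $v$ has Lebesgue points outside a set of Hausdorff dimension at most $n-ks$. If $ks>n-d$, its mollifications therefore converge $\nu$-a.e. Every $u\in X$ has such an extension $v$ for all $s<p$, namely the zero extension in the Dirichlet setting and any Sobolev extension in the free setting. This defines $u$ $\nu$-a.e.

**Coercivity.** Let $1<s<\infty$. If $A$ is elliptic, then $\|\nabla^kv\|_s\le C\|Av\|_s$ on $C_c^\infty(\mathbb R^n;V)$, by the Mikhlin multiplier theorem. If $A$ is ℂ-elliptic and $D$ is a bounded connected Lipschitz domain, Smith's theorem [Sm] says that $\ker A$ is a finite-dimensional space of polynomials and
$$\|v\|_{W^{k,s}(D)}\le C\big(\|Av\|_{L^s(D)}+\|v\|_{L^s(D)}\big),\qquad v\in W^{k,s}(D;V).\tag{2.1}$$
By Rellich's theorem, the last term can be dropped when $v\perp\ker A$.

**Gehring's lemma** [G, Chapter V]. Let $1\le\sigma<p$ and $g\in L^p_{\rm loc}(O)$. Suppose $\langle g\rangle_{p,B}\le C_0\langle g\rangle_{\sigma,7B}$ for all balls with $7B\Subset O$. Then there is $p_1=p_1(n,p,\sigma,C_0)>p$ such that $\|g\|_{L^{p_1}(O')}\le C\|g\|_{L^p(O'')}$ for $O'\Subset O''\Subset O$, with $C$ independent of $g$. (A covering argument reduces the factor 7 to the usual factor 2.)

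Let $\mathcal G=\{\mathbb R^n\}$ in the Dirichlet setting and $\mathcal G=\{T_x:x\in\overline\Omega\}$ in the free setting. Up to rotation, $\mathcal G$ is finite. Uniformly in $\Gamma\in\mathcal G$,
$$\|\nabla^kv\|_{L^p(\Gamma)}\le C\|Av\|_{L^p(\Gamma)},\qquad v\in C_c^\infty(\mathbb R^n;V).\tag{2.2}$$
For a fixed $\Gamma\neq\mathbb R^n$, this follows by applying (2.1) to $v(\cdot/\varepsilon)$ on $\Gamma\cap B(0,1)$ and letting $\varepsilon\to0$. Uniformity holds because rotating $\Gamma$ amounts to changing the coefficients of $A$, (2.2) is stable under small changes of coefficients, and $O(n)$ is compact.

We use two operations that pass between profiles and test functions.

**Modulation.** Put $t=\log(1/|x|)$. For a profile $U=bt+\phi$ and a smooth function $\psi$ vanishing near $-\infty$, set
$$U^\psi=b\int_{-\infty}^t\psi+\psi(t)\phi.$$
Let $G=1+|b|+\sum_{i<k}|x|^i|\nabla^i\phi|$, which is homogeneous of degree $0$. The Leibniz and chain rules give
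$$|\nabla^kU^\psi-\psi(t)\nabla^kU|\le C|x|^{-k}G\sum_{i=1}^k|\psi^{(i)}(t)|.\tag{2.3}$$
The same bound holds with $A$ in place of $\nabla^k$.

Take $\psi(t)=\chi(t/L)$ with $0\ne\chi\in C_c^\infty(0,1)$. Then $U^\psi\in C_c^\infty(\mathbb R^n)$. Insert it in (2.2), use $|x|^{-kp}dx=dt\,d\theta$, divide by $L^{1/p}$ and let $L\to\infty$. This gives
$$\|\nabla^kU\|_{L^p(\Sigma)}\le C\|AU\|_{L^p(\Sigma)}.\tag{2.4}$$
Euler's identities $(x\cdot\nabla)U=-b$ and $(x\cdot\nabla)\nabla^iU=-i\nabla^iU$ for $i\geq1$ give
$$|b|\le|x||\nabla U|\le\dots\le|x|^k|\nabla^kU|.\tag{2.5}$$
Hence $\Lambda(\Gamma)\ge c>0$ on $\mathcal G$, and in particular $\Lambda>0$.

**Averaging over dilations.** For a Schwartz function $v$, set
$$U_v(x)=\int_0^\infty\big(v(rx)-v(0)\mathbf 1_{\{r<1\}}\big)\frac{dr}r.$$
Then $U_v(\lambda x)=U_v(x)-v(0)\log\lambda$, so $U_v$ is a profile with $b(U_v)=v(0)$. Also $AU_v(\theta)=\int_0^\infty r^{k-1}(Av)(r\theta)\,dr$. If $K$ is homogeneous of degree $k-n$ and integrable on $\Sigma$, polar coordinates give
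$$\int_\Sigma K\cdot AU_v\,d\theta=\int_\Gamma K\cdot Av\,dx.\tag{2.6}$$

## 3. Optimal kernels

**Proposition 3.** *There are $p_1>p$ and $C$ such that, with $m=p_1/(p-1)>p'$, the following hold for every $\Gamma\in\mathcal G$.*

*(a) For each unit vector $\mathbf e\in V$ there is $K:\Gamma\to W$, homogeneous of degree $k-n$, such that*
$$\mathbf e\cdot v(0)=\int_\Gamma K\cdot Av\,dx\qquad\text{for all }v\in C_c^\infty(\mathbb R^n;V),\tag{3.1}$$
$$\|N_*(K)\|_{L^{p'}(\Sigma)}\le\Lambda(\Gamma)^{-1/p},\qquad\|K\|_{L^m(\Sigma)}\le C.\tag{3.2}$$

*(b) There is $U=b\log(1/|x|)+\phi$ on $\Gamma$ with $|b|\ge1$ and $\int_\Sigma N(AU)^p=\Lambda(\Gamma)$. Here $\phi$ is bounded, homogeneous of degree $0$, and belongs to $W^{k,p_1}(\Gamma\cap\{1<|x|<2\})$.*

*Proof.* **Step 1: duality.** Let $\Lambda_{\mathbf e}$ be the infimum of $\int_\Sigma N(AU)^p$ over profiles with $\mathbf e\cdot b(U)=1$. Then $\Lambda(\Gamma)\le\Lambda_{\mathbf e}\le C$, the upper bound coming from $U=\mathbf e\log(1/|x|)$.

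By (2.4) and (2.5), the map $AU|_\Sigma\mapsto\mathbf e\cdot b(U)$ is a well-defined linear functional on a subspace of $L^p(\Sigma;(W,N))$. Its norm is $\Lambda_{\mathbf e}^{-1/p}$. The Hahn–Banach theorem gives $K$ with
$$\|N_*(K)\|_{L^{p'}(\Sigma)}=\Lambda_{\mathbf e}^{-1/p},\qquad\int_\Sigma K\cdot AU=\mathbf e\cdot b(U)\quad\text{for all profiles }U.$$
Extend $K$ homogeneously with degree $k-n$. Then (3.1) follows from (2.6).

Let $U_j$ be a minimizing sequence for $\Lambda_{\mathbf e}$. By (2.4), convexity and Mazur's lemma, we may assume $\nabla^kU_j\to Z$ and $AU_j\to Y$ strongly in $L^p(\Sigma)$. Then
$$1=\int_\Sigma K\cdot Y\le\int_\Sigma N_*(K)N(Y)\le\|N_*(K)\|_{p'}\|N(Y)\|_p=1.$$
Extend $Y$ and $Z$ homogeneously with degree $-k$. The equality cases above give, a.e. in $\Gamma$,
$$K\cdot Y=\Lambda_{\mathbf e}^{-1}N(Y)^p,\qquad N_*(K)=\Lambda_{\mathbf e}^{-1}N(Y)^{p-1}\le C|Z|^{p-1}.\tag{3.3}$$

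**Step 2: a reverse Hölder inequality.** Put $\sigma=np/(n+1)$. Since $n/(n-1)\le p\le n$, we have $1<\sigma<n$. The Sobolev exponent $\sigma^*=n\sigma/(n-\sigma)$ satisfies
$$\sigma^*>p,\qquad\frac{p-1}\sigma+\frac1{\sigma^*}=1.$$
Fix $z\in\Gamma$ and $0<3\rho<|z|$, and let $D_i=\Gamma\cap B(z,i\rho)$ for $i=1,2,3$. These sets are convex. They have measure at least $c\rho^n$, because $z+\Gamma\subset\Gamma$.

Subtract from $U_j$ a polynomial of degree less than $k$ so that the difference $w_j$ has all derivatives of order less than $k$ of mean zero on $D_3$. Put $R_j=\sum_{i<k}\rho^{i-k}|\nabla^iw_j|$. The Sobolev–Poincaré inequality gives, with a uniform constant,
$$\langle R_j\rangle_{\sigma^*,D_3}\le C\langle\nabla^kU_j\rangle_{\sigma,D_3}.\tag{3.4}$$

Let $\eta\geq0$ be a standard cutoff supported in $B(z,3\rho)$ and equal to $1$ on $B(z,2\rho)$. By (3.1), $\int_\Gamma K\cdot A(\eta w_j)=0$. Also $|A(\eta w_j)-\eta AU_j|\le CR_j$. Hence
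$$\int_\Gamma\eta\,K\cdot AU_j\le C\int_{D_3}|Z|^{p-1}R_j\le C\rho^n\langle Z\rangle_{\sigma,D_3}^{p-1}\langle\nabla^kU_j\rangle_{\sigma,D_3}.$$
Letting $j\to\infty$ and using (3.3), we obtain $\langle Y\rangle_{p,D_2}\le C\langle Z\rangle_{\sigma,D_3}$.

Next apply (2.2) to $\tilde\eta w_j$, where the cutoff $\tilde\eta$ is supported in $B(z,2\rho)$ and equals $1$ on $B(z,\rho)$. This gives
$$\langle\nabla^kU_j\rangle_{p,D_1}\le C\langle AU_j\rangle_{p,D_2}+C\langle R_j\rangle_{p,D_3}.$$
Use (3.4) and $\sigma^*>p$, and let $j\to\infty$. We conclude that
$$\langle Z\rangle_{p,D_1}\le C\langle Z\rangle_{\sigma,D_3}.$$

If a ball $B$ of radius $r$ contains a point $z\in\Gamma$, then $B\subset B(z,2r)$ and $B(z,6r)\subset7B$. So $g=|Z|\mathbf 1_\Gamma$ satisfies the hypothesis of Gehring's lemma on $\mathbb R^n\setminus\{0\}$, uniformly in $\Gamma$ and $\mathbf e$. Since $\|Z\|_{L^p(\Sigma)}\le C$, homogeneity gives $\|Z\|_{L^{p_1}(\Sigma)}\le C$. Together with (3.3), this proves (a).

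**Step 3: a minimizer.** Take a minimizing sequence in (1.2) whose vectors $b$ converge to a unit vector $\mathbf e$. Dividing its terms by $\mathbf e\cdot b$ shows that $\Lambda_{\mathbf e}=\Lambda(\Gamma)$.

For this $\mathbf e$, take $U_j$ as in Step 1. Add constants so that each $U_j$ has mean zero on the connected Lipschitz domain $D=\Gamma\cap\{1<|x|<2\}$. By (2.5) and Poincaré's inequality, applied to $U_i-U_j$, we have $b(U_j)\to b$ and $U_j\to U$ in $W^{k,p}(D)$. The limit has the stated form, with $\mathbf e\cdot b=1$ and $AU=Y$. Finally $\nabla^kU=Z\in L^{p_1}(D)$, so $U\in W^{k,p_1}(D)$. This space embeds in $L^\infty(D)$ because $kp_1>n$. ∎

## 4. Proof of Theorem 1(i)

Put $\mu=n^{1/p'}\Lambda^{1/p}$, so that $\beta_q(\Lambda)=\frac dn\mu^{q'}$. For polytopes and in the Dirichlet setting, put $\alpha=1$. Fix $s\in(1,p)$ so close to $p$ that
$$s'<m,\qquad ks>n-d,\qquad k-\frac ns+\alpha\Big(\frac1{s'}-\frac1m\Big)>0.\tag{4.1}$$
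This is possible because all three inequalities hold at $s=p$. Let $\varepsilon=1/s-1/p>0$.

### A pointwise bound

In the Dirichlet setting put $\Gamma_x=\mathbb R^n$. In the free setting we claim that for each $x\in\overline\Omega$ there is a cone $\Gamma_x\in\{T_y:y\in\partial\Omega\}$ with
$$\big|\big((x+\Gamma_x)\setminus\Omega\big)\cap B(x,r)\big|\le Cr^{n+\alpha}\qquad(r>0),\tag{4.2}$$
where $C$ is independent of $x$. Any cone works for points at a fixed positive distance from $\partial\Omega$, so consider $x$ near $\partial\Omega$.

*$C^{1,\alpha}$ domains.* Every half-space occurs as some $T_y$, as one sees by minimizing a linear function on $\overline\Omega$. Write $\Omega=\{\varrho>0\}$, with $\varrho\in C^{1,\alpha}(\mathbb R^n)$ and $|\nabla\varrho|\ge c$ near $\partial\Omega$. Take $\Gamma_x=\{z:z\cdot\nabla\varrho(x)>0\}$. If $z\in\Gamma_x$ and $x+z\notin\Omega$, Taylor's formula and $\varrho(x)\ge0$ give $0<z\cdot\nabla\varrho(x)\le C|z|^{1+\alpha}$. This implies (4.2).

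*Polytopes.* Cover $\partial\Omega$ by finitely many balls $B(y,r_y)$, $y\in\partial\Omega$, such that $\Omega$ coincides with $y+T_y$ in $B(y,2r_y)$. For $x\in\overline\Omega\cap B(y,r_y)$ take $\Gamma_x=T_y$. By convexity $(x+T_y)\cap B(x,r_y)\subset\Omega$, and (4.2) follows.

Now let $v\in C_c^\infty(B_0;V)$, where $B_0\supset\overline\Omega$ is a fixed ball. Put $f=N(Av)$ in the Dirichlet setting and $f=N(Av)\mathbf 1_\Omega$ in the free setting. Given $x\in\overline\Omega$, choose a unit vector $\mathbf e$ with $\mathbf e\cdot v(x)=|v(x)|$. Let $K$ be the kernel of Proposition 3 for $\Gamma_x$ and $\mathbf e$, extended by zero, and put $\mathcal K_x(y)=N_*(K(y-x))$.

By homogeneity, $|\{\mathcal K_x>\lambda\}|=\frac1n\lambda^{-p'}\int_{\mathbb S^{n-1}} N_*(K)^{p'}$. Write $S_\rho=B(x,\rho)\setminus B(x,\rho/2)$. Then (3.2) gives
$$\mathcal K_x^*(\tau)\le\mu^{-1}\tau^{-1/p'},\qquad\|\mathcal K_x\|_{L^{s'}(S_\rho)}\le C\rho^{k-n/s}.\tag{4.3}$$
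In the free setting, Hölder's inequality and (4.2) also give
$$\|\mathcal K_x\|_{L^{s'}(S_\rho\setminus\Omega)}\le C\rho^{k-n+n/m}\rho^{(n+\alpha)(1/s'-1/m)}=C\rho^{k-n/s+\alpha(1/s'-1/m)}.$$
The exponent is positive by (4.1). Summing over dyadic $\rho$ gives $\|\mathcal K_x\|_{L^{s'}(B_0\setminus\Omega)}\le C$. Thus (3.1) yields
$$|v(x)|\le\int\mathcal K_xf\,dy+C'\|v\|_{W^{k,s}(\mathbb R^n)}\qquad(x\in\overline\Omega).\tag{4.4}$$
Here and below, $C'=0$ in the Dirichlet setting.

### A distributional bound

Fix $\tau>0$ and put $r=\tau^{1/n}$. Write $f=\min(f,f^*(\tau))+g$, so that $\|g\|_s\le\|f^*\|_{L^s(0,\tau)}$. The Hardy–Littlewood inequality and (4.3) give
$$\mu\int\mathcal K_x\min(f,f^*(\tau))\le p\,\tau^{1/p}f^*(\tau)+\int_\tau^\infty t^{1/p}f^*(t)\frac{dt}t.$$
Note that $\tau^{1/p}f^*(\tau)\le\tau^{-\varepsilon}\|f^*\|_{L^s(0,\tau)}$.

To treat $g$, let $E$ be the open set of points $x$ such that
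$$\int_{B(x,\rho)}g^s>(\rho/r)^d\|g\|_s^s\quad\text{for some }\rho<r.$$
Any disjoint family of such balls satisfies $\sum\rho_i^d\le r^d$. Vitali's covering lemma therefore gives $\nu(E)\le5^d[\nu]_dr^d$. For $x\in\overline\Omega\setminus E$, summing over the shells $S_{2^jr}$ gives
$$\int\mathcal K_xg\le Cr^{k-n/s}\|g\|_s\sum_{j\in\mathbb Z}2^{j(k-n/s)}\min(1,2^{jd/s})\le C\tau^{-\varepsilon}\|g\|_s.$$
The series converges because $n-d<ks<n$. Combining these estimates with (4.4), we obtain
$$\nu\{\mu|v|>J(\tau)\}\le5^d[\nu]_d\,\tau^{d/n},\tag{4.5}$$
where
$$J(\tau)=\int_\tau^\infty t^{1/p}f^*(t)\frac{dt}t+C\tau^{-\varepsilon}\|f^*\|_{L^s(0,\tau)}+C'\|v\|_{W^{k,s}}.$$

For fixed $\tau$, the number $J(\tau)$ depends continuously on $v\in W^{k,s}$, since rearrangement is a contraction in $L^s$ and $t^{-1/p'}\in L^{s'}(\tau,\infty)$. Mollifications converge $\nu$-a.e. By Fatou's lemma, (4.5) therefore holds for every $v\in W^{k,s}$ with compact support in $B_0$.

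Let $u\in X_1$. Take $v$ to be its zero extension in the Dirichlet setting. In the free setting, use the extension theorem and (2.1) to choose an extension with $\|v\|_{W^{k,s}}\le C\|Au\|_{L^s(\Omega)}$. In both cases $f=N(Au)\mathbf 1_\Omega$ a.e.

The layer-cake formula and Minkowski's inequality give $\|f^*\|_{L^s(0,\tau)}\le\int_0^\tau t^{1/s}f^*(t)\,dt/t$. We apply this at $\tau$ and, to bound $\|f\|_s$, at $|\Omega|$. Substitute
$$t=|\Omega|e^{-y},\qquad\tau=|\Omega|e^{-T},\qquad\varphi(y)=t^{1/p}f^*(t),$$
so that $\|\varphi\|_{L^q(0,\infty)}\le1$. Let $u_\nu^*$ be the decreasing rearrangement of $|u|$ with respect to $\nu$, and put $m_0=5^d[\nu]_d|\Omega|^{d/n}$. Then (4.5) gives, for $T\ge0$,
$$\mu\,u_\nu^*(m_0e^{-dT/n})\le I(T):=\int_0^\infty a_T\varphi\,dy,\tag{4.6}$$
where
$$a_T(y)=\mathbf 1_{[0,T]}(y)+M\big(e^{-\varepsilon y}+e^{-\varepsilon|y-T|}\big).$$
The constant $M$ is independent of $u$ and $\nu$, and also of $\Omega$ in the Dirichlet setting.

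### The one-dimensional estimate

The following is a version of the Adams–Garsia lemma [A, FM1]. We include a proof.

**Lemma 4.** *Let $q<\infty$ and $\Phi(T)=T-I(T)^{q'}$. Then $\int_0^\infty e^{-(d/n)\Phi(T)}dT\le C(q,d/n,M,\varepsilon)$.*

*Proof.* There is $C_1\ge1$ such that $\int_Pa_T^{q'}\le|P\cap[0,T]|+C_1$ for every interval $P\subset(0,\infty)$. Hölder's inequality gives $\Phi\ge-C_1$.

For $a,b\ge0$ let $\mathcal Y(a,b)=a^{q'}/q'+b^q/q-ab$. Young's inequality gives
$$\mathcal Y\ge0,\qquad b^q\le C(\mathcal Y+a^{q'}),\qquad a^{q'}\le C(\mathcal Y+b^q).\tag{4.7}$$
Also
$$\int_0^\infty\mathcal Y\big(a_T,I(T)^{q'-1}\varphi\big)dy\le\frac{T+C_1}{q'}+\frac{I(T)^{q'}}q-I(T)^{q'}=\frac{\Phi(T)+C_1}{q'}.$$

Let $\lambda\ge C_1$, and suppose $2\lambda\le T_1<T_2$ with $\Phi(T_1),\Phi(T_2)\le\lambda$. Then $T_i/2\le I(T_i)^{q'}\le2T_i$. Integrating the second inequality of (4.7) over $(T_1,\infty)$, with $T=T_1$, gives
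$$\int_{T_1}^\infty\varphi^q\le C\lambda/T_1.$$
Integrating the third over $(T_1,T_2)$, with $T=T_2$, then gives
$$T_2-T_1\le C\lambda+CT_2\int_{T_1}^\infty\varphi^q\le C_2\lambda\,T_2/T_1,$$
where we may take $C_2\ge1$. If $T_1\ge2C_2\lambda$, this forces $T_2\le2T_1$, and hence $T_2-T_1\le2C_2\lambda$. Thus $|\{\Phi\le\lambda\}|\le4C_2\lambda$ for all $\lambda\ge C_1$. The layer-cake formula finishes the proof. ∎

By (4.6) and equimeasurability,
$$\int e^{\beta|u|^{q'}}d\nu\le\nu(\overline\Omega)\,e^{\beta(I(0)/\mu)^{q'}}+\frac dn\,m_0\int_0^\infty\exp\Big(\beta\mu^{-q'}I(T)^{q'}-\frac dnT\Big)dT.$$
We have $I(0)\le C$. If $q<\infty$, then $\beta\mu^{-q'}=d/n$ and Lemma 4 bounds the last integral. If $q=\infty$, it is bounded because $I(T)\le T+C$ and $\beta/\mu<d/n$. This proves (1.3). ∎

## 5. Sharpness

Assume $x_0=0$. Put $\Gamma=T_0$ and $\kappa=(\Lambda(\Gamma)/n)^{1/p}$, so that $\beta_q(\Lambda(\Gamma))=dn^{q'-1}\kappa^{q'}$. In the free setting let $\Pi$ be the $L^2(\Omega)$-projection onto $\ker A$; it is bounded from $L^1(\Omega)$ to $C(\overline\Omega)$. In the Dirichlet setting put $\Pi=0$.

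### Proof of Theorem 1(ii)

Fix $\kappa_1>\kappa$. Choose a profile $U$ with $|b|=1$ and a neighbourhood $\Sigma_1$ of $\overline\Sigma$ in the sphere such that $\frac1n\int_{\Sigma_1}N(AU)^p<\kappa_1^p$. Let $\chi\in C_c^\infty(0,1)$ satisfy $0\le\chi\le1$. Put $u_L=U^\psi$ with $\psi(t)=\chi(t/L)$.

The support of $u_L$ shrinks to $0$ as $L\to\infty$. For large $L$, its intersection with $\Omega\setminus\{0\}$ therefore lies in the cone over $\Sigma_1$. By (2.3), the function $f_L=N(Au_L)\mathbf 1_\Omega$ satisfies
$$f_L(r\theta)\le r^{-k}\big(N(AU)(\theta)+C/L\big)\mathbf 1_{\Sigma_1}(\theta)\mathbf 1_{\{r>e^{-L}\}}.$$
So $f_L^*(\tau)\le\min(\kappa_1\tau^{-1/p},Ce^{kL})$ for large $L$. Splitting the Lorentz integral at $\tau=e^{-nL}$ gives
$$\|f_L\|_{p,q}^q\le\kappa_1^qnL+C.$$

On $B(0,e^{-L})$ we have $|u_L|=L\int\chi$. Also $|\Pi u_L|\le C$, since $u_L$ is bounded in $L^1$. The function $(u_L-\Pi u_L)/(\kappa_1^qnL+C)^{1/q}$ lies in $X_1$, and its exponential integral is at least
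$$\nu(B(0,e^{-L}))\exp\Big[L\Big(\frac{\beta(\int\chi)^{q'}}{n^{q'-1}\kappa_1^{q'}}+o(1)\Big)\Big].$$
If $\kappa_1$ is close to $\kappa$ and $\int\chi$ is close to $1$, the fraction exceeds $d+2\delta$ for some $\delta>0$. Moreover $\nu(B(0,r))\ge r^{d+\delta}$ along a sequence $r\to0$, since otherwise the integral in (1.4) would converge. The integrals are therefore unbounded. ∎

### Proof of Theorem 1(iii)

The idea is to cut off the minimizer so slowly that the loss in amplitude pays for every error term.

Take $U=b\log(1/|x|)+\phi$ from Proposition 3(b). If $0$ is an interior point or $\Omega$ is a polytope, then $\Omega$ coincides with $\Gamma$ near $0$. Otherwise choose coordinates with $\Gamma=\{x_n>0\}$, and extend $\phi$ to $x_n<0$ by the higher-order reflection
$$\phi(x',x_n)=\sum_{i=1}^k\lambda_i\phi(x',-ix_n),\qquad\text{where }\sum_{i=1}^k\lambda_i(-i)^j=1\ \text{ for }0\le j<k.$$
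This preserves boundedness, homogeneity and local $W^{k,p_1}$ regularity away from $0$.

On the sphere put $F=N(AU)$ and $Q=F+G\ge1$, with $G$ as in (2.3). Then $Q\in L^{p_1}$ and $\frac1n\int_\Sigma F^p=\kappa^p$.

Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,0]$, $0\le\zeta'\le1$, and $\zeta'=1$ on $[1,\infty)$. For small $\delta,R\in(0,1)$ define
$$h(r)=\exp\big(-\zeta(\delta\log(R/r))\big),\qquad\psi(t)=1-h(e^{-t}),\qquad u=U^\psi.$$
The function $h\le1$ has two properties:
$$\frac{h(\rho z)}{h(\rho)}\text{ lies between }1\text{ and }z^\delta,\qquad h(\rho)\ge\Big(\frac{\min(\rho,R)}R\Big)^\delta.\tag{5.1}$$
The function $u$ vanishes for $|x|\ge R$. Since $|\psi^{(i)}(t)|\le C\delta h(e^{-t})$ for $1\le i\le k$, (2.3) gives
$$f(r\theta):=N(Au)(r\theta)\le r^{-k}\big[(1-h(r))F(\theta)+C_0\delta h(r)G(\theta)\big],\tag{5.2}$$
with $C_0$ independent of $\delta$ and $R$. Similarly, for $1\le i\le k$, $|\nabla^iu|$ is bounded by $r^{-i}$ times an $L^p$ function of $\theta$. As $k<n$, the singularity at $0$ is removable and $u\in W^kL^{p,\infty}(\Omega)$.

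We claim that, for suitable $\delta$ and $R$,
$$|E_\rho|\le\kappa^p\rho^n\quad\text{for all }\rho>0,\qquad\text{where }E_\rho=\{x\in\Omega:f(x)>\rho^{-k}\}.\tag{5.3}$$
Put $\delta_0=p_1/p-1$ and $\gamma=\frac\alpha2(1-p/p_1)$. We require $\delta\le\min(\delta_0,\gamma,1/C_0)$. Fix $\rho$, put $h_0=h(\rho)$, and let $x=\rho z\theta\in E_\rho$ with $z>0$ and $|\theta|=1$. By (5.2),
$$z^k<F-h(\rho z)F+C_0\delta h(\rho z)G\le Q.\tag{5.4}$$

*The part of $E_\rho$ in $\Gamma$.* By (5.1) and (5.4), $h(\rho z)\le h_0Q^{\delta_0}$. Let $F_1=\frac12F\min(1,F)$. If $z^k>F/2$, then (5.1) gives $h(\rho z)F\ge h_0\min(1,z^k)F\ge h_0F_1$. If $z^k\le F/2$, then $z^k\le F-h_0F_1$ directly. In both cases
$$z^k\le(1-h_0)F+h_0\big(F-F_1+C_0\delta Q^{1+\delta_0}\big).\tag{5.5}$$
We have $\|F-F_1\|_{L^p(\Sigma)}<\|F\|_{L^p(\Sigma)}$ and $Q^{1+\delta_0}\in L^p$. So we can fix $\delta$ and $c>0$, independently of $R$ and $\rho$, such that the right side of (5.5) has $L^p(\Sigma)$ norm at most $(1-ch_0)\|F\|_{L^p(\Sigma)}$. Polar coordinates give
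$$|E_\rho\cap\Gamma|\le(1-ch_0)\kappa^p\rho^n.\tag{5.6}$$

*The part of $E_\rho$ outside $\Gamma$.* For small $R$ this occurs only at a $C^{1,\alpha}$ boundary point, where it forces $|\theta_n|\le C|x|^\alpha$. Let $\rho_1=\min(\rho,R)$. By (5.4) and $|x|<R$, we have $|x|\le\rho_1Q^{1/k}$. Hence either $|\theta_n|\le C\rho_1^{\alpha/2}$ or $Q(\theta)>\rho_1^{-k/2}$. By Chebyshev's inequality, the set $\Theta$ of such $\theta$ has measure at most $C\rho_1^{\alpha/2}$. Hölder's inequality, (5.1) and $\delta\le\gamma$ now give
$$|E_\rho\setminus\Gamma|\le\frac{\rho^n}n\int_\Theta Q^p\le C\rho^n\rho_1^\gamma\le CR^\gamma h_0\rho^n.$$
Choose $R$ so small that $CR^\gamma\le c\kappa^p$. Together with (5.6), this proves (5.3).

By (5.3), $\|N(Au)\|_{p,\infty}\le\kappa$. Hence $w=(u-\Pi u)/\kappa\in X_1$. Since $1-\psi(t)$ decays exponentially, $|b|\ge1$ and $\phi$ is bounded, we have $\kappa|w(x)|\ge\log(1/|x|)-C$. Therefore
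$$\int e^{d\kappa|w|}d\nu\ge e^{-Cd}\int|x|^{-d}d\nu=\infty.\qquad∎$$

## 6. Proof of Theorem 2

### Part (a)

The functional in (1.2) is convex and $O(n)$-invariant. Averaging a profile with $b=1$ over $O(n)$ gives $\log(1/|x|)$ plus a constant. So the logarithm is a minimizer, which proves (a).

The same argument applies to $D^k$. It gives $\beta_\infty=d\,\omega_n^{k/n}|x|^k|D^k\log|x||$, which is the constant $\beta_{n,k,\infty}$ of [RS] by their Lemma 2.3.

### Part (b)

Testing with the logarithm gives $\Lambda(H)\le\frac12\Lambda(\mathbb R^n)$. For $k=1$, equality follows from (2.5).

Let $k\ge2$ and $H=\{x_n>0\}$, and suppose equality holds. Then the logarithm is a minimizer on $H$. Since $|\nabla^k\log|x||$ is constant on the sphere, the first variation gives $\int_\Sigma\nabla^k\log|x|\cdot\nabla^k\phi=0$ for every smooth $\phi$ homogeneous of degree $0$. Put $M=|x|^{2k-n}\nabla^k\log|x|$. Taking $\phi=U_v$ and using (2.6), we get
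$$\int_HM\cdot\nabla^kv=0\qquad\text{for all }v\in C_c^\infty(\mathbb R^n\setminus\{0\}).\tag{6.1}$$
Let $w\in C_c^\infty(\mathbb R^{n-1}\setminus\{0\})$ and $g\in C_c^\infty(\mathbb R)$ be arbitrary. On $\partial H\setminus\{0\}$, the Taylor expansion of the logarithm gives
$$\partial_n^{2j}\log|x|=(-1)^{j-1}(2j-1)!\,|x|^{-2j}\qquad(j\ge1),\tag{6.2}$$
and the normal derivatives of odd order vanish.

*Even $k$.* Insert $v=\varepsilon^{k-1}w(x')g(x_n/\varepsilon)$ in (6.1) and let $\varepsilon\to0$. We obtain $g^{(k-1)}(0)\int_{\partial H}M_{n\dots n}w=0$. This contradicts (6.2).

*Odd $k=2j+1\ge3$.* Now $M_{n\dots n}=0$ on $\partial H\setminus\{0\}$. Insert $v=\varepsilon^{k-2}w(x')g(x_n/\varepsilon)$. Terms with two or more tangential derivatives contribute $O(\varepsilon)$. Since $\int_0^\infty yg^{(k)}=-\int_0^\infty g^{(k-1)}=g^{(k-2)}(0)$, the limit is
$$g^{(k-2)}(0)\int_{\partial H}\Big(\partial_nM_{n\dots n}+k\sum_{i<n}\partial_iM_{in\dots n}\Big)w=0.$$
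By (6.2), on $\partial H\setminus\{0\}$,
$$\partial_nM_{n\dots n}=(-1)^jk!\,|x|^{k-n-1},\qquad M_{in\dots n}=(-1)^j(k-1)!\,x_i|x|^{k-n-1}.$$
The tangential divergence of $x'|x'|^{k-n-1}$ is $(k-2)|x'|^{k-n-1}$. So the bracket equals $(-1)^jk!\,(k-1)|x|^{k-n-1}\ne0$, again a contradiction. ∎

### Part (c)

On $W^{k,2}(0,\infty)$ consider the inner product
$$\mathcal E(g,w)=\sum_{j=0}^k\binom kj\int_0^\infty g^{(j)}w^{(j)}dy.$$

**Step 1: $\max w(0)^2/\mathcal E(w,w)=c_k$.** Write $\partial=d/dy$. Iterating the parallelogram identity $\|w\|^2+\|\partial w\|^2=\frac12\|(1+\partial)w\|^2+\frac12\|(1-\partial)w\|^2$ in $L^2(0,\infty)$ gives
$$\mathcal E(w,w)=2^{-k}\sum_{j=0}^k\binom kj\big\|(1+\partial)^j(1-\partial)^{k-j}w\big\|^2.$$
The operator $1-\partial:W^{j+1,2}\to W^{j,2}$ is invertible, with inverse $Pf(y)=\int_y^\infty e^{y-z}f(z)\,dz$. Put $S=(1+\partial)P=2P-1$.

The Laguerre functions $e_m(y)=(-1)^m\sqrt2\,e^{-y}L_m(2y)$ form an orthonormal basis of $L^2(0,\infty)$. The identity $L_m'=L_{m-1}'-L_{m-1}$ gives $(1+\partial)e_m=(1-\partial)e_{m-1}$. Thus $Se_m=e_{m-1}$ for $m\geq1$, and $Se_0=0$.

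Write $w=P^kf$ with $f=\sum f_me_m$, and let $B_m=\sum_{j\le m}\binom kj$. Then
$$\mathcal E(w,w)=2^{-k}\sum_j\binom kj\|S^jf\|^2=2^{-k}\sum_{m\ge0}B_mf_m^2.$$
Since $P=(1+S)/2$,
$$w(0)=2^{-1/2}\int_0^\infty e_0\,P^{k-1}f=2^{1/2-k}\sum_{m=0}^{k-1}\binom{k-1}mf_m.$$
By Cauchy–Schwarz, the maximum is $2^{1-k}\sum_m\binom{k-1}m^2/B_m=c_k$.

**Step 2: the optimal profile.** Let $g$ represent evaluation at $0$, that is, $\mathcal E(g,w)=w(0)$ for all $w$. By Step 1, $g(0)=c_k$. Since $(1-\partial^2)^kg=0$, the function $g$ is a polynomial times $e^{-y}$. Extend it to a Schwartz function on $\mathbb R$.

Choose a real $a\in C_c^\infty(0,\infty)$ with $\int_0^\infty a(r)r^{n-2}dr=1$. Define the real Schwartz function
$$v(x',x_n)=(2\pi)^{1-n}\int_{\mathbb R^{n-1}}e^{ix'\cdot\xi}a(|\xi|)g(|\xi|x_n)\,d\xi.$$
Then $v(0)=(2\pi)^{1-n}|\mathbb S^{n-2}|c_k$.

The Fourier transform in $x'$ of $v(r\,\cdot)$ is $r^{1-n}a(|\xi|/r)g(|\xi|x_n)$. Let $w\in C_c^\infty(\mathbb R^n)$ be real. Plancherel's theorem in $x'$, the reproducing property of $g$, and $2k-1=n-1$ give
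$$\int_H\nabla^k[v(r\,\cdot)]\cdot\nabla^kw=(2\pi)^{1-n}\int(|\xi|/r)^{n-1}a(|\xi|/r)\,\overline{\hat w(\xi,0)}\,d\xi.$$
Integrate against $dr/r$. Fubini's theorem applies because $\int_0^\infty r^k|(\nabla^kv)(rx)|\,dr/r\le C|x|^{-k}$. We obtain
$$\int_H\nabla^kU_v\cdot\nabla^kw=w(0).$$
The tensor $\nabla^kU_v$ is homogeneous of degree $-k=k-n$. So (2.6) gives $\int_\Sigma\nabla^kU_v\cdot\nabla^kU_w=w(0)$.

Every profile $U=b\log(1/|x|)+\phi$ equals some $U_w$ up to a constant. Indeed, take $w=b\chi_0(|x|)+\chi_1(|x|)\phi$, where $\chi_0$ is a cutoff equal to $1$ near $0$, and $\chi_1\in C_c^\infty(0,\infty)$ has $\int\chi_1\,dr/r=1$. Hence
$$\int_\Sigma\nabla^kU_v\cdot\nabla^kU=b(U)\qquad\text{for all profiles }U.$$
Taking $U=U_v$ gives $\int_\Sigma|\nabla^kU_v|^2=v(0)$. By Cauchy–Schwarz, $\int_\Sigma|\nabla^kU|^2\ge1/v(0)$ whenever $|b(U)|=1$, with equality for $U=U_v/v(0)$. Thus $\Lambda(H)=1/v(0)$, as claimed. ∎

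When $p=q=2$ we have $\beta_2(\Lambda)=d\Lambda$. The Corollary is the case $\Lambda=3\pi^2$, with $d=4$ and $d=3$.

### An example with a system

Let $n=2$ and $Au=\frac12(\nabla u+\nabla u^{T})$, with the Frobenius norm. In the polar frame on the unit circle, the entries of $AU$ are
$$-b\cdot e_r,\qquad\phi'\cdot e_\theta,\qquad\tfrac12(\phi'\cdot e_r-b\cdot e_\theta).$$
On a sector $\Gamma$ of opening $\vartheta\le\pi$, the choice $\phi'=(b\cdot e_\theta)e_r$ makes the last two vanish. Hence
$$\Lambda(\Gamma)=\min_{|b|=1}\int_\Sigma(b\cdot e_r)^2=\tfrac12(\vartheta-\sin\vartheta).$$
Consider vector fields orthogonal to the infinitesimal rigid motions, with $\|Au\|_{L^2(\Omega)}\le1$. By Theorem 1, the largest $\beta$ for which $\int_\Omega e^{\beta|u|^2}dx$ is uniformly bounded is $\pi$ on a $C^{1,\alpha}$ domain. On a convex polygon with smallest angle $\vartheta$, it is $\vartheta-\sin\vartheta$.
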